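# A short proof of the Sakugawa–Seki formula for étale and finite polylogarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakugawa and Seki proved a congruence between the mod $p$ étale polylogarithm and the finite polylogarithm. Their proof passes through finite multiple polylogarithms and a functional equation for them. We obtain the congruence by taking the logarithmic derivative of one polynomial and summing a geometric progression. The argument also removes two hypotheses, and a short supplement removes the error term.

## 1. Statement and background

Let $K\subset\overline K\subset\mathbb C$ be a number field and its algebraic closure. Let $z\in K\setminus\{0,1\}$, and let $\gamma$ be an étale path on $\mathbb P^1_{\overline K}\setminus\{0,1,\infty\}$ from $\overrightarrow{01}$ to $z$. Let $p$ be a prime, $v\mid p$ a place of $K$, and $m$ an integer with $1<m<p-1$. Fix a $K$-embedding $\overline K\hookrightarrow\overline{K_v}$.

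Let $t$ be the $p$-th root of $z$ determined by $\gamma$, and put
$$
\zeta=\exp(2\pi\sqrt{-1}/p),\qquad L=K_v(\zeta,t),\qquad \mathcal O=\mathcal O_L,\qquad \Lambda=\log_p(\mathcal O^\times)/p\log_p(\mathcal O^\times).
$$
We write $[\,\cdot\,]$ for classes in $\Lambda$.

The *finite polylogarithm* of Kontsevich and Elbaz-Vincent–Gangl [EG] is
$$
\text{£}_m(t)=\sum_{n=1}^{p-1}\frac{t^n}{n^m}.
$$
Let $\text{£}^{\mathrm{et}}_m(z,\gamma)\colon G_L\to\mathbb F_p(m)$ be Wojtkowiak's étale polylogarithm [W], normalized as in [SS], reduced modulo $p$ and restricted to $G_L$. Its definition is recalled in the Appendix.

For $a\in L^\times$, let $\kappa(a)\colon\sigma\mapsto\sigma(a^{1/p})/a^{1/p}$ be its Kummer character. The group $H^1_f(L,\mathbb F_p(1))$ is $\kappa(\mathcal O^\times)$, and we have the homomorphism
$$
\lambda\colon H^1_f(L,\mathbb F_p(1))\otimes\mathbb F_p(m-1)\to\Lambda\otimes\mathbb F_p(m-1),\qquad
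\kappa(a)\otimes\eta\mapsto[\log_pa]\otimes\eta\quad(a\in\mathcal O^\times).
$$

**Theorem 1.** *Suppose that $1-z$ is a unit at $v$. Then $\text{£}^{\mathrm{et}}_m(z,\gamma)$ lies in the domain of $\lambda$, and for some $\alpha\in\mathcal O$,*
$$
\lambda\bigl(\text{£}^{\mathrm{et}}_m(z,\gamma)\bigr)=
\left[\frac{(1-\zeta)^{p-m}}{z-1}\,\text{£}_m(t)+\alpha(\zeta-1)^{p-m+1}\right]\otimes\zeta^{\otimes(m-1)}.
$$

### Previous work

Theorem 1 is the main theorem of Sakugawa and Seki [SS, Theorem 3.4], who also assume that $v$ is unramified over $p$ and that $z$ is a unit at $v$. Their version for large $p$ and their adelic version are immediate consequences.

Their starting point, and ours, is the formula of Nakamura and Wojtkowiak [NW, §3, Corollary]. Modulo $p$ and on $G_L$, it reads
$$
\text{£}^{\mathrm{et}}_m(z,\gamma)=\frac1{(m-1)!}\,\kappa(w)\otimes\zeta^{\otimes(m-1)},
\qquad w=\prod_{i=1}^{p-1}(1-t\zeta^i)^{i^{m-1}}. \tag{1}
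$$
This formula is quoted without proof in [SS]. The work there is the evaluation of $\log_pw$, which uses:

1. an inductive estimate for the sums $\sum_i i^n\zeta^{ij}$;
2. an integrality lemma for $\log_p(1-t)$, which uses that $v$ is unramified;
3. a termwise expansion of the logarithms, with separate treatment of the $p$-th term;
4. Dilcher's identity, which produces a finite star-multiple polylogarithm of depth $m$;
5. a functional equation, deduced from the companion paper [SS2], which converts this to $\text{£}_m$.

A new proof of the functional equation of [SS2] is reported in [Se]. I know of no other proof of the theorem itself.

### What is new

Section 2 replaces all five steps by one short computation. It uses a finite geometric sum, power sums modulo $p$, Wilson's theorem, and the first-order approximation of $\log_p(1+a)$. There is no induction, multiple harmonic sum or functional equation, and the two extra hypotheses are not needed.

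Section 3, which is not needed for Theorem 1, sharpens the congruence to an exact formula. The Appendix proves (1) from the definition, so that no result about polylogarithms is assumed. A reader who accepts (1), as [SS] does, needs only Section 2.

The tools are classical. Logarithmic derivatives of this kind go back to Kummer and Mirimanoff, and $\text{£}_m$ is a Mirimanoff polynomial modulo $p$ [R, Lectures VII–VIII]. Products of Mirimanoff polynomials and Gauss sums occur in work on Fermat's equation; see [G, §3]. The geometric sum also underlies Koblitz's measure, as in [NSW, §2.2]. The first computation in Step 2 is the usual proof of Stickelberger's congruence over $\mathbb F_p$. The contribution here is the observation that these tools give Theorem 1 directly.

## 2. Proof of Theorem 1

Since $1-z$ is a unit, $t$ lies in $\mathcal O$. Each $1-t\zeta^i$, including $1-t$, divides $1-z$ and is therefore a unit. Put
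$$
r=p-m,\qquad c=\frac{\text{£}_m(t)}{z-1}\in\mathcal O,\qquad \pi=\zeta-1 .
$$
Then $2\le r\le p-2$, so $p\mathcal O=\pi^{p-1}\mathcal O\subset\pi^{r+1}\mathcal O$. Recall that
$$
\sum_{i=1}^{p-1}i^e\equiv\begin{cases}0&(0<e<p-1)\\-1&(e=p-1)\end{cases}\pmod p. \tag{2}
$$

Consider the polynomial
$$
F(X)=\prod_{i=1}^{p-1}\left(\frac{1-tX^i}{1-t}\right)^{i^{m-1}}\in\mathcal O[X],\qquad F(1)=1 .
$$
By (2), $p$ divides $\sum_i i^{m-1}$, so the units $w$ and $F(\zeta)$ differ by a $p$-th power. By (1), it suffices to prove
$$
\log_pF(\zeta)\equiv(m-1)!\,c\,(1-\zeta)^r\pmod{\pi^{r+1}\mathcal O}. \tag{3}
$$

**Step 1: differentiate.** Put $T=X-1$ and work in the ring
$$
\mathcal O[X]/(p,X^p-1)=(\mathcal O/p)[T]/(T^p).
$$
Here $(tX^i)^p=z$. Hence $1-tX^i$ is invertible and
$$
\frac{tX^i}{1-tX^i}=\frac1{1-z}\sum_{n=1}^{p}t^nX^{in}.
$$
Therefore
$$
\frac{XF'}{F}
=-\sum_{i=1}^{p-1}i^m\frac{tX^i}{1-tX^i}
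=\frac1{z-1}\sum_{n=1}^{p}t^n\sum_{i=1}^{p-1}i^mX^{in}
=c\sum_{j=1}^{p-1}j^mX^j. \tag{4}
$$
For the last equality, the term $n=p$ vanishes by (2). For $n<p$, substituting $j\equiv in \pmod p$ produces the factor $n^{-m}$.

**Step 2: integrate.** The coefficient of $T^k$ in $\sum_jj^mX^j$ is $\sum_jj^m\binom jk$. For $0\le k\le r-1$, the summand is a polynomial in $j$ over $\mathbb Z_{(p)}$ without constant term. Its degree is $m+k\le p-1$ and its leading coefficient is $1/k!$. By (2), the sum is $0$ modulo $p$ for $k<r-1$, and is $-1/(r-1)!$ modulo $p$ for $k=r-1$.

Since $X\equiv F\equiv1\pmod T$, equation (4) gives
$$
F'\equiv-\frac{c\,T^{r-1}}{(r-1)!}\pmod{(p,T^r)}.
$$
As $F(1)=1$ and $1,\dots,r$ are invertible modulo $p$, it follows that
$$
F\equiv1-\frac{c\,T^r}{r!}\pmod{(p,T^{r+1})}. \tag{5}
$$

**Step 3: evaluate.** Setting $X=\zeta$ in (5) gives $F(\zeta)\equiv1-c\pi^r/r!\pmod{\pi^{r+1}}$.

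For $a\in\pi^2\mathcal O$ we have $\log_p(1+a)\equiv a\pmod{\pi a\mathcal O}$. Indeed, $n$ divides $\pi^{n-1}$ in $\mathcal O$ because $(p-1)\operatorname{ord}_p(n)\le n-1$, and so $a^{n-1}/n\in\pi\mathcal O$ for $n\ge2$. Since $r\geq2$, this applies to $a=F(\zeta)-1$ and yields
$$
\log_pF(\zeta)\equiv-\frac{c\,\pi^r}{r!}\pmod{\pi^{r+1}}.
$$
Finally, Wilson's theorem gives
$$
-1\equiv(p-1)!=(m-1)!\,(p-r)\cdots(p-1)\equiv(-1)^r(m-1)!\,r!\pmod p.
$$
Thus $-1/r!\equiv(-1)^r(m-1)!\pmod p$, which proves (3). ∎

## 3. Supplement: an exact formula

The error term disappears if $1-\zeta$ is replaced by Dwork's uniformizer. This is the element $\varpi\in\mathbb Z_p[\zeta]$ with $\varpi^{p-1}=-p$ and $\varpi\equiv1-\zeta\pmod{\pi^2}$.

**Theorem 2.** *Under the hypothesis of Theorem 1,*
$$
\lambda\bigl(\text{£}^{\mathrm{et}}_m(z,\gamma)\bigr)=\left[\frac{\varpi^{p-m}}{z-1}\,\text{£}_m(t)\right]\otimes\zeta^{\otimes(m-1)} .
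$$

*Proof.* Work first in
$$
R=\mathcal O\otimes_{\mathbb Z_p}\mathbb Z_p[\zeta]=\bigoplus_{k=0}^{p-2}\mathcal O\varpi^k,
$$
with $t$ in the first factor and $\zeta,\pi,\varpi$ in the second. The $\mathcal O$-linear automorphism $\sigma_i\colon\zeta\mapsto\zeta^i$ sends $\varpi$ to $\omega(i)\varpi$, where $\omega(i)\in\mathbb Z_p$ is the $(p-1)$-th root of unity congruent to $i$.

The series $h=\log\bigl(1-\frac{t}{1-t}\pi\bigr)=\log\frac{1-t\zeta}{1-t}$ converges in $R$, since $\pi^n/n$ is integral and tends to $0$. Put
$$
S=\sum_{i=1}^{p-1}\omega(i)^{m-1}\sigma_i(h).
$$
By orthogonality of characters, $S\in\mathcal O\varpi^r$. Also
$$
S\equiv\sum_i i^{m-1}\sigma_i(h)=\log F(\zeta)\pmod{pR}.
$$
Step 3 holds verbatim in $R$, so (3) holds there, and
$$
S-(m-1)!\,c\,\varpi^r\in\mathcal O\varpi^r\cap\varpi^{r+1}R=p\,\mathcal O\varpi^r .
$$

Now apply the multiplication map $R\to\mathcal O$, and put $M=\log_p(\mathcal O^\times)$. Each $\sigma_i(h)$ maps into the $\mathbb Z_p$-module $M$, so the image of $S$ is congruent to $\log_pF(\zeta)$ modulo $pM$. Moreover $\varpi^r\mathcal O\subset M$, because $r\ge2$ and the exponential converges on $\varpi^2\mathcal O$. Hence $[\log_pF(\zeta)]=(m-1)!\,[c\varpi^r]$ in $\Lambda$. The theorem follows from (1), since $\kappa(w)=\kappa(F(\zeta))$. ∎

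## Appendix. Proof of formula (1)

This is the Kummer-cover argument of [NW], carried out modulo $p$.

**Definition.** Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1^{\mathrm{et}}(\mathbb P^1_{\overline K}\setminus\{0,1,\infty\},\overrightarrow{01})$. It is the free pro-$p$ group on the standard counterclockwise loops $x$ and $y$ around $0$ and $1$. Paths are isomorphisms of fibre functors, composed from right to left. For $\sigma\in G_K$, put $\mathfrak f_\sigma=\gamma^{-1}\sigma\gamma\sigma^{-1}\in\Pi$.

Embed $\Pi$ in $\mathbb Q_p\langle\!\langle A,B\rangle\!\rangle$ by $x\mapsto e^A$ and $y\mapsto e^B$. For $g\in\Pi$, write
$$
\log g\equiv\rho(g)A+\sum_{k\ge1}\ell_k(g)\operatorname{ad}(A)^{k-1}B
$$
modulo terms of degree at least $2$ in $B$. Here $\rho\colon\Pi\to\mathbb Z_p$ is the homomorphism with $\rho(x)=1$ and $\rho(y)=0$. By definition,
$$
\text{£}^{\mathrm{et}}_m(z,\gamma)(\sigma)=\bigl(\ell_m(\mathfrak f_\sigma)\bmod p\bigr)\,\zeta^{\otimes m}.
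$$
The subgroup $H=\rho^{-1}(p\mathbb Z_p)$ is topologically generated by $x^p$ and the elements $y_a=x^ayx^{-a}$ for $0\le a<p$.

**(a) The function $\ell_m$ is integral, and is additive modulo $p$ on $H$.** Over $\mathbb Q_p[\varepsilon]/(\varepsilon^m)$, substitute
$$
A=\begin{pmatrix}\varepsilon&0\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
Words containing $B$ twice vanish, and $\operatorname{ad}(A)B=\varepsilon B$. Thus
$$
g\mapsto\begin{pmatrix}e^{\rho(g)\varepsilon}&b(g)\\0&1\end{pmatrix},\qquad
b(g)=\Bigl(\sum_{k=0}^{m-1}\frac{(\rho(g)\varepsilon)^k}{(k+1)!}\Bigr)\Bigl(\sum_{k=1}^m\ell_k(g)\varepsilon^{k-1}\Bigr).
$$
Since $m<p$, the images of $x^{\pm1}$ and $y^{\pm1}$ have entries in $\mathbb Z_p[\varepsilon]/(\varepsilon^m)$. By continuity, so does the image of every $g$. The first factor of $b(g)$ is a unit of this ring, so $\ell_m(g)\in\mathbb Z_p$.

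For $g\in H$, both that factor and $e^{\rho(g)\varepsilon}$ are $1$ modulo $p$. Hence $b$, and with it $\ell_m$, is additive modulo $p$ on $H$. On the generators,
$$
\ell_m(x^p)=0,\qquad \ell_m(y_a)=\frac{a^{m-1}}{(m-1)!},
$$
because $\log y_a=e^{a\operatorname{ad}A}B$.

**(b) A cover that computes $\ell_m$.** Let $u$ be the coordinate on $\mathbb P^1$. The cover $u=(1-f^p)^p$ is étale outside $0,1,\infty$, and its Galois closure has $p$-power degree. So $\Pi$ acts on its fibre at $\overrightarrow{01}$. This fibre consists of the Puiseux series
$$
f_{i,k}=\zeta^k(1-\zeta^iu^{1/p})^{1/p}\qquad(i,k\in\mathbb F_p),
$$
expanded by the binomial theorem. Analytic continuation gives
$$
xf_{i,k}=f_{i+1,k},\qquad yf_{i,k}=f_{i,k+\delta_{i,0}}.
$$
Thus $g\in\Pi$ shifts the first index by $\rho(g)$. An element $g\in H$ acts by $f_{i,k}\mapsto f_{i,k+n_i(g)}$, where $n_i\colon H\to\mathbb F_p$ is a continuous homomorphism with $n_i(x^p)=0$ and $n_i(y_a)=\delta_{i,a}$. Comparing with (a) on generators gives
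$$
(m-1)!\,\ell_m(g)\equiv\sum_{i=1}^{p-1}i^{m-1}n_i(g)\pmod p\qquad(g\in H). \tag{6}
$$

**(c) The Galois action.** Put $\beta_i=\gamma(f_{i,0})$. The path $\gamma$ commutes with morphisms of covers and sends $u^{1/p}$ to $t$. Hence $\beta_i^p=1-t\zeta^i$ and $\gamma(f_{i,k})=\zeta^k\beta_i$.

Let $\sigma\in G_L$. It fixes $\zeta$ and $t$, so $\sigma(\beta_i)=\zeta^{d_i}\beta_i$ for some $d_i\in\mathbb F_p$. It also fixes each $f_{i,k}$, whose coefficients lie in $\mathbb Q(\zeta)$. Therefore
$$
\mathfrak f_\sigma f_{i,k}=\gamma^{-1}\sigma(\zeta^k\beta_i)=f_{i,k+d_i}.
$$
So $\mathfrak f_\sigma\in H$ and $n_i(\mathfrak f_\sigma)=d_i$. Since $\kappa(w)(\sigma)=\zeta^{\sum_i i^{m-1}d_i}$, equation (6) with $g=\mathfrak f_\sigma$ is formula (1). ∎
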